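\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mlt}{\mathrm{Mlt}}

\title[Iterated powers yield supernilpotent reducts]
{Iterated powers yield supernilpotent reducts of finite nilpotent loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 In a finite nilpotent group the projection onto each Sylow subgroup is a power
 map. A finite nilpotent loop need not have Sylow subloops. Nevertheless
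 Kompatscher and Mayr~\cite{KM:FNL} proved that some binary term operation turns
 it into a direct product of nilpotent loops of prime power order, that is, into
 a supernilpotent loop. We give a short proof of their theorem directly from the
 definition of the center. The direct factors are images of iterated power maps,
 and the term is given by a closed formula. Two examples show that the theorem
 extends neither to infinite loops nor to finite Mal'cev algebras.
\end{abstract}

\maketitle

\section{Background and results}

 First we fix our terminology. The \emph{term operations} of an algebra $\A$ are
 the operations that can be built from its basic operations and the projections
 by composition. A \emph{reduct} of $\A$ is an algebra on the same set all of
 whose basic operations are term operations of $\A$. Algebras that are reducts of
 each other are \emph{term equivalent}.

 A \emph{loop} $\A = (A,\cdot)$ is a groupoid with identity $1$ in which all
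 \emph{translations} $x\mapsto ax$ and $x\mapsto xa$ for $a\in A$ are
 permutations. The group they generate is denoted by $\Mlt(\A)$. The inverses of
 the translations define left and right division, which are counted among the
 basic operations along with $1$. If $A$ is finite, the inverse of a translation
 is one of its iterates. So in that case the divisions and $1$ are already term
 operations of the groupoid $(A,\cdot)$.

 An element $z$ of a loop $\A$ is \emph{central} if it commutes and associates
 with all elements or, equivalently, if
\begin{equation} \label{eq:central}
 (xz)y = (xy)z = x(yz) \quad\text{for all } x,y\in A.
\end{equation}
 The central elements form an abelian group. For any subgroup $Z$ of this group
 the cosets $xZ$ partition $A$ and form a quotient loop $\A/Z$. Following
 Bruck~\cite{Br:CTL}, we call $\A$ \emph{nilpotent} if factoring out central
 subgroups finitely many times leads to the trivial loop. This property passes to
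 quotients. Hence a nontrivial finite nilpotent loop $\A$ has a central subgroup
 $Z$ of prime order, and $\A/Z$ is again nilpotent.

 Loops are examples of \emph{Mal'cev algebras}, the algebras with a term
 operation $m$ such that $m(x,y,y) = m(y,y,x) = x$. For these, nilpotence is
 defined by the commutator of congruences~\cite{FM:CTC}; for loops the two
 definitions agree~\cite{SV:CTL}. Aichinger and Mudrinski~\cite{AM:SAHC} studied
 the stronger property of \emph{supernilpotence}, which is defined by higher
 commutators. By~\cite[Section 7]{AM:SAHC}, the supernilpotent ones among the
 finite Mal'cev algebras of finite type are precisely the direct products of
 nilpotent algebras of prime power order. For finite loops the reader may take
 this as the definition.

 All finite nilpotent groups are supernilpotent, whereas Bruck~\cite{Br:CTL}
 found directly indecomposable nilpotent loops of order $6$. Kompatscher and Mayr
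 showed that the decomposition can always be restored by passing to a reduct.

\begin{thm}[{\cite[Theorem 1.1]{KM:FNL}}] \label{thm:main}
 Let $\A = (A,\cdot)$ be a finite nilpotent loop. Then $(A,*)$ is a
 supernilpotent loop for some binary term operation $*$ of $\A$.
\end{thm}

 Our aim is a simpler proof of Theorem~\ref{thm:main}, which we give in
 Section~\ref{sec:proofs}. The proof in~\cite{KM:FNL}, the only earlier one known
 to us, corrects the multiplication along a central series, one factor at a time.
 Each step selects a power map by Bruck's theorem that a nilpotent loop of
 $p$-power order has a $p$-group as multiplication group. The current
 multiplication is then divided by a term that measures how far this map is from
 a homomorphism. A second, nested induction using the term condition shows that
 the result is still a loop.

 We construct the direct factors first, all from the original multiplication.
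 For each prime $p$ we iterate a power map until it becomes an idempotent map
 $e_p$, and we equip $e_p(A)$ with the operation $e_p(xy)$. A single induction
 shows that this is a nilpotent loop of $p$-power order and that
 $x\mapsto\prod_p e_p(x)$ permutes $A$. Inverting this permutation yields the
 formula~\eqref{eq:star} for $*$, which depends only on $|A|$. The argument needs
 no intermediate reducts, multiplication groups or commutator theory.

 The idea of using a power map in place of a projection comes
 from~\cite{KM:FNL}. Earlier Kompatscher~\cite[Lemmas 31, 32]{Ko:CSAT} used
 iterated power maps to separate the primes within a supernilpotent congruence.
 Inducing operations on the image of an idempotent map is a basic technique of
 the tame congruence theory of Hobby and McKenzie~\cite{HM:SFA}. Reassembling an
 algebra from such images is the idea behind the covers of Kearnes and Szendrei
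 (see~\cite{Ke:TCT}).

 The refinement of Theorem~\ref{thm:main} that is applied to equational theories
 in~\cite{KM:FNL} can be read off from our formula as well.

\begin{cor}[{\cite[Corollary 1.2]{KM:FNL}}] \label{cor:quotient}
 Let $\A/N$ be a supernilpotent quotient of a finite nilpotent loop $\A$. Then
 $*$ in Theorem~\ref{thm:main} can be chosen such that $(A,*)/N = \A/N$.
 Moreover $\A$ and $(A,*,r)$ are term equivalent for some $r\colon A^2\to N$.
\end{cor}

 Section~\ref{sec:examples} is independent of these proofs. There we answer the
 two questions at the end of~\cite[Section 1]{KM:FNL} in the negative.

\section{Proofs of the main results} \label{sec:proofs}

 Fix an integer $n>1$. In this section $p$ ranges over the prime divisors of $n$,
 and $k_p$ denotes the largest power of $p$ that divides $k$. Powers $x^k$ and
 products $\prod_p x_p$ in a loop are bracketed from the left, with the primes in
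 increasing order.

 We write $f^{[k]}$ for the $k$-th iterate of a map $f$. If $f$ maps a set of
 size at most $n$ to itself, then $f^{[n!]}$ is idempotent. Indeed, after $n$
 steps every point has reached a cycle of $f$, and the length of this cycle
 divides $n!$. If $f$ is a permutation, then $f^{[n!]} = \id$.

 Define unary terms
\[ f_p(x) := x^{n/n_p}, \qquad e_p := f_p^{[n!]}, \qquad
   s(x) := \prod_p e_p(x). \]
 For a loop $\A$ whose order divides $n$, let $\A_p := (A_p,\circ_p)$ with
\[ A_p := e_p(A) = \{ x\in A : e_p(x) = x \}, \qquad x\circ_p y := e_p(xy). \]
 Then $\A_p$ is a groupoid with identity $1$, although $A_p$ need not be closed
 under the multiplication of $\A$. Since $e_p$ is a term, every surjective
 homomorphism $\A\to\B$ restricts to a surjective homomorphism $\A_p\to\B_p$.

\begin{lem} \label{lem:factors}
 Let $\A$ be a nilpotent loop whose order divides $n$. Then
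\begin{enumerate}
\item \label{it:s} $s$ is a permutation of $A$;
\item \label{it:Ap} $\A_p$ is a nilpotent loop of order $|A|_p$ for every $p$.
\end{enumerate}
\end{lem}

\begin{proof}
 We use induction on $|A|$, the case $|A|=1$ being trivial. Let $Z$ be a central
 subgroup of $\A$ of prime order $q$. Then the lemma holds for $\B := \A/Z$.

 Let $x\in A$ and $z\in Z$. By~\eqref{eq:central} we have
 $f_p(xz) = f_p(x)f_p(z)$ with $f_p(z)\in Z$, and hence
 $e_p(xz) = e_p(x)e_p(z)$. As $q$ divides $n/n_p$ exactly when $p\neq q$, the map
 $f_q$ permutes $Z$, while $f_p(Z) = \{1\}$ for $p\neq q$. Thus
\begin{equation} \label{eq:key}
 e_q(xz) = e_q(x)z \qquad\text{and}\qquad e_p(xz) = e_p(x)
 \ \text{ for } p\neq q.
\end{equation}

 \eqref{it:s} From~\eqref{eq:key} and~\eqref{eq:central} we get $s(xz) = s(x)z$.
 So $s$ maps each coset of $Z$ bijectively onto a coset. It also permutes the
 cosets by the induction assumption. Hence $s$ permutes $A$.

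 \eqref{it:Ap} First let $p\neq q$. If $x$ and $xz$ are both in $A_p$, then
 $xz = e_p(xz) = e_p(x) = x$ by~\eqref{eq:key}. So the surjective homomorphism
 $\A_p\to\B_p$ is injective. Thus $\A_p\cong\B_p$ is a nilpotent loop of order
 $|B|_p = |A|_p$.

 It remains to consider $\A_q$. By~\eqref{eq:key}, $x\in A_q$ implies
 $xz\in A_q$. Hence $A_q$ is the union of the cosets in $B_q$, and
 $|A_q| = q|B_q| = |A|_q$. Applying $e_q$ to~\eqref{eq:central} gives
\begin{equation} \label{eq:circ}
 (xz)\circ_q y = (x\circ_q y)z = x\circ_q (yz)
 \quad\text{for all } x,y\in A_q,\ z\in Z.
\end{equation}
 So every translation of $\A_q$ maps each coset in $B_q$ bijectively onto a
 coset. It also permutes these cosets because $\B_q$ is a loop. Hence $\A_q$ is a
 loop. Since $x\circ_q z = xz$ for $x\in A_q$ and $z\in Z$,
 equation~\eqref{eq:circ} says that $Z$ is a central subgroup of $\A_q$. The
 quotient $\A_q/Z = \B_q$ is nilpotent, and therefore so is $\A_q$.
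\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 We may assume $n := |A| > 1$. Consider the maps
\[ \varphi\colon A\to\prod_p A_p,\ x\mapsto (e_p(x))_p, \qquad
   \mu\colon \prod_p A_p\to A,\ (x_p)_p\mapsto \prod_p x_p. \]
 By Lemma~\ref{lem:factors}\eqref{it:s}, $\mu\varphi = s$ is a permutation, so
 $\varphi$ is injective. By Lemma~\ref{lem:factors}\eqref{it:Ap}, its codomain
 has $n$ elements. Hence $\varphi$ is a bijection with inverse
 $s^{-1}\mu = s^{[n!-1]}\mu$. Pulling back the multiplication of $\prod_p\A_p$
 along $\varphi$ therefore gives
\begin{equation} \label{eq:star}
 x*y := s^{[n!-1]}\Bigl(\, \prod_p e_p\bigl(e_p(x)\,e_p(y)\bigr) \Bigr),
\end{equation}
 which is a term operation of $\A$. By construction $(A,*)\cong\prod_p\A_p$, and
 this is a direct product of nilpotent loops of prime power order by
 Lemma~\ref{lem:factors}\eqref{it:Ap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
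 Let $n$ and $*$ be as above. Let $\B$ be a nilpotent loop whose order divides
 $n_q$ for a prime $q\mid n$. By Lemma~\ref{lem:factors}\eqref{it:Ap} we have
 $B_q = B$ and $B_p = \{1\}$ for $p\neq q$. So on $B$ the terms $e_q$ and $s$
 induce the identity map, and all other $e_p$ are constant $1$. Thus $\B$
 satisfies $x*y = xy$. The same holds for $\A/N$, which is a direct product of
 such loops.

 Using right division in $(A,*)$ we obtain a term operation $r$ of $\A$ with
 $xy = r(x,y)*(x*y)$. This equation shows that $\A$ and $(A,*,r)$ are term
 equivalent. Read modulo $N$, it yields $r(x,y)\in N$.
\end{proof}

\section{Reducts of infinite loops and of Mal'cev algebras} \label{sec:examples}

 Kompatscher and Mayr~\cite{KM:FNL} asked
\begin{enumerate}
\item whether Theorem~\ref{thm:main} remains true for infinite loops and
\item whether it remains true with Mal'cev algebras in place of loops
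 (this is~\cite[Question 1.5]{Ma:VLN}).
\end{enumerate}
 Both extensions fail already in nilpotence class $2$. In our examples any two
 elements lie in an abelian subalgebra, which leaves too little freedom for the
 operations of a reduct. The first one is a Steiner loop; see~\cite{GRRS:NSL} for
 more on Steiner loops of class $2$.

\begin{exa}
 We construct a nilpotent loop without a supernilpotent loop reduct. Let $V$ be
 an infinite vector space over $\Z_2$ with a $2$-dimensional subspace $W$. Set
 $f(u,v) := 1$ if $u,v$ span $W$, and $f(u,v) := 0$ otherwise. Then
\[ (u,a)(v,b) := (u+v,\ a+b+f(u,v)) \]
 defines a loop $\A$ on $V\times\Z_2$. It is nilpotent since $\{0\}\times\Z_2$ is
 central with quotient $(V,+)$. Further $\A$ satisfies $xy = yx$ and $x(xy) = y$.
 Hence its only binary term operations are $1,x,y,xy$, and its only loop reduct
 is $\A$ itself.

 Semani\v{s}inov\'a and Stanovsk\'y proved that every supernilpotent loop has a
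 nilpotent multiplication group~\cite[Theorem 1.1]{SS:TCN}. So it suffices to
 show that $\Mlt(\A)$ is not nilpotent. For $v\in V$ and $g\colon V\to\Z_2$ let
\[ \tau_v(u,a) := (u+v,a), \qquad \sigma_g(u,a) := (u,a+g(u)). \]
 The translation by $(v,0)$ is $\tau_v\sigma_{f(v,\cdot)}$, which equals $\tau_v$
 if $v\notin W$. Since $V\setminus W$ spans $V$, the group $\Mlt(\A)$ contains
 every $\tau_v$ and hence every $\sigma_{f(v,\cdot)}$. In particular it contains
 some $\sigma_g$ for which the support $S$ of $g$ is finite and nonempty. Choose
 $v\in V$ with $S\cap(S+v) = \emptyset$. Then $[\sigma_g,\tau_v] = \sigma_h$,
 where $h(u) := g(u)+g(u+v)$ again has finite nonempty support. Repeating this
 step gives nontrivial commutators of every length. Thus $\Mlt(\A)$ is not
 nilpotent.
\end{exa}

\begin{exa}
 We construct a nilpotent Mal'cev algebra of size $12$ without a supernilpotent
 Mal'cev reduct. Let $V := \Z_2^2$ with basis $v,w$. Define
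 $f\colon V^3\to\Z_3$ by $f(0,v,0) := 1$, $f(v,0,v) := -1$ and $f := 0$
 elsewhere. Let $\A := (V\times\Z_3,m)$ with
\begin{multline*}
 m\bigl((u_1,a_1),(u_2,a_2),(u_3,a_3)\bigr) \\
 := \bigl(u_1-u_2+u_3,\ a_1-a_2+a_3+f(u_1,u_2,u_3)\bigr).
\end{multline*}
 Then $m$ is a Mal'cev operation. The kernel of the projection onto $V$ is a
 central congruence with abelian quotient, so $\A$ is
 nilpotent~\cite[Chapter 7]{FM:CTC}.

 For every $2$-element subset $U$ of $V$, the set $U\times\Z_3$ forms a
 subalgebra isomorphic to $(\Z_2\times\Z_3,\,x-y+z)$. For $U\neq\{0,v\}$ this
 holds because $f$ vanishes on $U^3$. For $U = \{0,v\}$ an isomorphism is given
 by $(0,a)\mapsto(0,a)$ and $(v,a)\mapsto(1,a+1)$. On an abelian group the only
 Mal'cev term operation is $x-y+z$. Hence every Mal'cev term operation $d$ of
 $\A$ satisfies
\begin{equation} \label{eq:dm}
 d(x,y,x) = m(x,y,x) \quad\text{for all } x,y\in A.
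\end{equation}

 Suppose that $\A$ has a supernilpotent reduct with a Mal'cev term operation $d$.
 Supernilpotence passes to reducts, so $(A,d)\cong\P\times\Q$ for nilpotent
 algebras $\P,\Q$ with $|P| = 4$ and $|Q| = 3$. Each congruence of a nilpotent
 Mal'cev algebra has classes of equal size~\cite[Chapter 7]{FM:CTC}. Thus $\Q$ is
 simple and hence abelian. Therefore $d$ acts on $Q$ as $x-y+z$ for a group of
 order $3$~\cite[Chapter 5]{FM:CTC}, and $d(x,y,x) = y$ implies $x = y$ in $\Q$.
 By~\eqref{eq:dm}, any $x,y\in A$ with $m(x,y,x) = y$ then have the same image in
 $Q$. This applies to any two consecutive entries of the sequence
\[ (0,0),\quad (w,0),\quad (v,0),\quad (0,1),\quad (w,1). \]
 So five distinct elements of $A$ have the same image in $Q$, which contradicts
 $|P| = 4$.
\end{exa}

\end{document}
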